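# Determinacy in Lion-and-Man Games Requires Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the lion-and-man game, two players with the same top speed move through a metric space in continuous time, and the lion wins if they ever meet. Bollobás, Leader, and Walters proved that when the space is compact and time is bounded, at least one player has a winning strategy. Their proof uses Zorn's lemma, and they asked whether a principle of this kind is necessary. We show that it is. We construct a compact geodesic space in which the man has no winning strategy, and in which the lion has one exactly when a parity can be assigned to every infinite binary sequence. The determinacy theorem therefore implies the existence of non-measurable sets, and it cannot be proved in Zermelo–Fraenkel set theory with dependent choice. Our main tool is a continuous-time invariant argument that resembles *local determinacy*, a technique that was developed for discrete-bidding games.

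## 1. Introduction

Pursuit games are among the oldest games in which the players move simultaneously. The best known is Rado's *lion and man*: two points with equal top speed move in a closed disc, and the lion tries to reach the man. Besicovitch showed that the man can survive forever [Lit86]. The game has since been studied in planar regions with obstacles [AHRW17], in general metric spaces [BLW12], and in topological spaces [Bar17].

A *strategy* in such a game answers each path of the opponent with a path of one's own, without looking into the future. In continuous time, two strategies need not produce a common play, so the basic facts about games cannot be taken for granted. Bollobás, Leader, and Walters [BLW12] found compact spaces in which *both* players have winning strategies. Their main positive result is a determinacy theorem: in a compact metric space and with bounded time, *at least one* player has a winning strategy.

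This statement is elementary, but its proof is not constructive. If the man cannot win, the lion has strategies that bring him arbitrarily close, and Zorn's lemma is used to extract a limit strategy. After their Lemma 3, Bollobás, Leader, and Walters ask whether this appeal to Zorn's lemma, or to something similar, is necessary. We know of no earlier answer. They do show that the man has no *continuous* winning strategy in the disc, but there Besicovitch's strategy is explicit. Barmak [Bar17] uses the axiom of choice to construct strategies in topological spaces, where there is no speed limit. Mohar [Moh21] proves a min-max theorem for a variant with alternating steps and approximate capture.

We answer the question by showing that no proof of the determinacy theorem can avoid choice. The obstacle is already visible in a discrete game that has no first move. Games of this kind are studied in [AFS25].

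**Example 1.1.** The *quiz* is played in rounds $\ldots,3,2,1$, in this order. In round $k$, the man either passes or asks a bit $a_k$. The lion then writes a bit $x_k$. His answer is correct if $x_k+x_{k+1}\equiv a_k \pmod 2$. Only the last question counts: the lion wins if he answers it correctly, or if no question is asked.

The man has no winning strategy. Against a lion who always writes $0$, he must ask a question in some round $k$. He then loses to the lion who writes $0$ before round $k$ and answers correctly from round $k$ on.

A winning strategy for the lion must answer every question correctly, since any question may be the last. Suppose that the man asks in every round. Then $x_1\equiv a_1+\dots+a_k+x_{k+1}$, and $x_{k+1}$ does not depend on $a_1,\dots,a_k$. Hence $x_1$ changes whenever a single $a_k$ is changed. A function with this property is called a *parity function*, and its existence requires some choice. ∎

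The recursion in the example is the discrete form of Tsirelson's equation [Tsi75, Yor92], and parity functions are familiar from infinite hat puzzles [HT13]. Our task is to make a lion and a man play the quiz, although they share one space, have the same speed, and may stop or turn back at any moment. Write ZF+DC for Zermelo–Fraenkel set theory with dependent choice.

**Theorem 1.2.** *There is an explicit compact geodesic space $X$, homeomorphic to a subset of $\mathbb R^5$, with two starting points, for which ZF+DC proves the following about the game of duration $\log 64$.*

1. *The man has no winning strategy.*
2. *The lion has a winning strategy if and only if a parity function exists.*

It follows that the determinacy theorem fails in a model of ZF+DC. With the axiom of choice, the lion wins in $X$, but none of his winning strategies is measurable. A small modification of $X$ has the same two properties for every longer duration, including unbounded time.

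The delicate part is the first item. Since both players can have winning strategies, a winning strategy for the lion does not refute one for the man. We use an invariant argument, phrased by analogy with *local determinacy*, which Aghajohari, Avni, and Henzinger [AAH21] introduced for discrete-bidding games. One finds a set of positions in which a player can announce his next action and still remain in the set, and one iterates this single step. In our setting, the lion announces a short piece of his path. The pieces shrink, and they accumulate at the moment of capture. We identify a class of spaces, called *towers*, in which the lion can always do this once he is directly above the man. We then build the quiz into a tower.

## 2. Preliminaries

Throughout, $\mathbb N=\{1,2,\dots\}$, $s_+=\max\{s,0\}$, and $\|\cdot\|$ is the maximum norm.

### 2.1. Arenas, paths, and strategies

An *arena* is a metric space $(X,d)$ with distinct starting points $l_0$ and $m_0$. Fix a *horizon* $T>0$. A *lion path* is a $1$-Lipschitz map $l:[0,T]\to X$ with $l(0)=l_0$, and a *man path* is defined likewise from $m_0$. For $T=\infty$, the domain is $[0,\infty)$. We say that $l$ *catches* $m$ if $l(t)=m(t)$ for some $t$.

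A *strategy* maps paths of the opponent to paths of the player and obeys the *no-lookahead rule*: inputs that agree on $[0,t]$ have outputs that agree on $[0,t]$. A lion strategy $G$ is *winning* if $G(m)$ catches $m$ for every $m$. A man strategy $F$ is *winning* if no $l$ catches $F(l)$. The game is *determined* if at least one player has a winning strategy.

**Theorem 2.1** ([BLW12, Theorem 5]). *Assume the axiom of choice. The game is determined whenever $X$ is compact and $T$ is finite.*

### 2.2. Choice and parity functions

Unless stated otherwise, we argue in ZF+DC. We use one result from set theory.

**Theorem 2.2** ([She84]). *If ZF is consistent, then so is ZF+DC together with the statement that every subset of $\{0,1\}^{\mathbb N}$ has the Baire property.*

A *parity function* is a map $P:\{0,1\}^{\mathbb N}\to\{0,1\}$ that takes different values on any two sequences that differ in exactly one entry. With the axiom of choice, such a function exists: choose a representative of each class of sequences modulo finite changes, and count the differences from it modulo $2$. The following fact is well known.

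**Lemma 2.3.** *If $P$ is a parity function, then $S=P^{-1}(0)$ does not have the Baire property and is not measurable for the coin-tossing measure.*

*Proof.* Flipping an entry is a measure-preserving homeomorphism that exchanges $S$ and its complement. If $S$ had the Baire property, one of these two sets would be comeager in a cylinder. Flipping an entry that the cylinder leaves free shows that the other is comeager there too, which is impossible.

If $S$ were measurable, it would differ by measure less than $1/2$ from a set $K$ that depends on finitely many entries. Flipping a later entry shows the same for the complement of $S$. But these two differences have measures that sum to $1$. ∎

## 3. A Framework for Proving Capture

### 3.1. Local and global determinacy

Intuitively, a set of configurations is locally determined if the lion can reveal a piece of his path and stay in the set however the man responds. A configuration may record more than the two locations.

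**Definition 3.1** (Local determinacy). Consider a set $\mathcal C$ of *configurations*. Each $\sigma\in\mathcal C$ has a *position* $(l_\sigma,m_\sigma)\in X^2$, a *rank* $\tau_\sigma\ge0$, and a *move*. The move is a $1$-Lipschitz curve $\alpha_\sigma:[0,\Delta_\sigma]\to X$ that starts at $l_\sigma$, where $\Delta_\sigma>0$. We say that $\mathcal C$ is *locally determined* if the following hold.

- **(L1)** There is a map that assigns a *successor* in $\mathcal C$ to each $\sigma$ and each $1$-Lipschitz curve $\beta:[0,\Delta_\sigma]\to X$ that starts at $m_\sigma$. The successor has position $(\alpha_\sigma(\Delta_\sigma),\beta(\Delta_\sigma))$ and rank at most $\tau_\sigma-\Delta_\sigma$.
- **(L2)** Along every sequence of configurations with $\Delta_\sigma\to0$, we have $d(l_\sigma,m_\sigma)\to0$.

The next lemma is our counterpart of the passage from local to global determinacy in [AAH21]. Its second part also uses an observation from [BLW12]: a strategy that commits for intervals of positive length can be played against any strategy.

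**Lemma 3.2.** *Let $X$ be complete, let $\mathcal C$ be locally determined, and let $\sigma\in\mathcal C$ and $t_0\ge 0$ satisfy $t_0+\tau_\sigma\le T$.*

1. *The lion has a winning strategy, defined explicitly from $\sigma$, in the game that starts at time $t_0$ from the position of $\sigma$.*
2. *Let $F$ be a man strategy and $l$ a lion path such that $(l(t_0),F(l)(t_0))$ is the position of $\sigma$. Then $F$ is not winning.*

*Proof.* Put $\sigma_0=\sigma$ and $t_{n+1}=t_n+\Delta_{\sigma_n}$. On $[t_n,t_{n+1}]$ the lion follows $\alpha_{\sigma_n}$, and $\sigma_{n+1}$ is the successor given by the man's path on this interval. Ranks are non-negative, so the times $t_n$ increase to a limit $t_\infty\le t_0+\tau_\sigma$. By completeness, the lion's path extends to $t_\infty$, and he stands still afterwards. Since $\Delta_{\sigma_n}\to0$, condition (L2) and continuity show that the players meet at $t_\infty$. The lion's path up to $t_{n+1}$ depends only on the man's path up to $t_n$. This proves (1).

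For (2), keep $l$ on $[0,t_0]$ and perform the same recursion. Once the lion's path is fixed up to $t_{n+1}$, the no-lookahead rule fixes the reply of $F$ up to $t_{n+1}$, and hence fixes $\sigma_{n+1}$. The resulting path $l'$ catches $F(l')$. ∎

### 3.2. Towers

In [BLW12, Theorem 8], the lion stays above the man in an $\ell_\infty$ product and descends on him. This strategy must react instantly, and the man has a winning strategy as well. We let speed grow with height, as in the half-space model of hyperbolic geometry. The higher player can then afford a small delay.

**Definition 3.3** (Tower). A *tower of height $H$* consists of a metric space $(Z,D)$, a $1$-Lipschitz *height* function $u:Z\to[1,H]$, and *lifts* $\pi_U(p)\in Z$, defined for $u(p)\le U\le H$, such that:

- **(T1)** $u(\pi_U(p))=U$ and $\pi_{u(p)}(p)=p$.
- **(T2)** $D(\pi_U(p),\pi_{U'}(p'))\le\max\{|U-U'|,\,D(p,p')\}$.
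- **(T3)** Any two points are joined by a curve of finite length, and $Z$ is compact in the resulting length metric.

We call a curve *$D$-short* if it is $1$-Lipschitz for $D$. A continuous curve $p$ is *admissible* if
$$D(p(s),p(t))\le\int_s^t u(p(\xi))\,d\xi\qquad\text{for all } s\le t .$$
Let $d(p,p')$ be the infimum of the durations of admissible curves from $p$ to $p'$. The game is played in $(Z,d)$.

**Lemma 3.4.** *The space $(Z,d)$ is compact, geodesic, and homeomorphic to $(Z,D)$. Its $1$-Lipschitz curves are exactly the admissible curves. An admissible curve $p$ with $u(p(0))=v$ satisfies*
$$u(p(t))\le ve^t\quad\text{and}\quad D(p(s),p(t))\le v(e^t-e^s)\qquad(0\le s\le t).\tag{3.1}$$

*Proof.* Since $u$ is $1$-Lipschitz, we have $u(p(t))\le v+\int_0^t u(p(\xi))\,d\xi$. Grönwall's inequality gives (3.1). Consequently,
$$D(p,p')\le u(p)\,\big(e^{d(p,p')}-1\big),\tag{3.2}$$
so $d$ separates points. Admissible curves can be reversed and concatenated, so $d$ is symmetric and satisfies the triangle inequality.

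As $u\ge1$, every $D$-short curve is admissible. Thus $d$ is bounded by the length metric in (T3), and $(Z,d)$ is a compact metric space. By (3.2), the identity map to $(Z,D)$ is continuous, and hence a homeomorphism.

Admissible curves are $1$-Lipschitz for $d$ by definition. The converse follows by summing (3.2) over partitions whose mesh tends to $0$. In particular, $d$ is a length metric, and compact length spaces are geodesic [BBI01]. ∎

We now show local determinacy. The lion follows the man's recent trail from above while descending at full speed.

**Lemma 3.5.** *Every tower has a locally determined set of configurations that contains, for each $m\in Z$ and $u(m)<U\le H$, an explicit configuration with position $(\pi_U(m),m)$ and rank $\log U$.*

*Proof.* A configuration is a pair $(U,q)$, where $U\le H$ and $q:[0,\delta]\to Z$ is $D$-short. Write $m=q(\delta)$, $v=u(m)$, and $g=U-v$. We require
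$$g>0\qquad\text{and}\qquad\delta=\frac{g^2}{5U}.$$
Note that $\delta\le g/5$, and that $u(q(s))\le v+\delta-s\le U-s$ for $s\in[0,\delta]$. The position is $(\pi_U(q(0)),m)$ and the rank is $\log U$. The configurations in the statement are those with constant $q$.

*The move.* The curve $s\mapsto\pi_{U-s}(q(s))$ is defined on $[0,\delta]$, and it is $D$-short by (T2). The lion traverses it with $s=U(1-e^{-t})$. His height $U-s$ equals $ds/dt$, so the move is admissible. It lasts $\Delta=\log(U/U')$, where $U'=U-\delta$, and it ends at $\pi_{U'}(m)$.

*The successor.* Let $\beta$ be the man's curve during the move. By (3.1), the parameter $s=v(e^t-1)$ turns $\beta$ into a $D$-short curve on $[0,\ell]$, where
$$\ell=\frac{v\delta}{U-\delta}=\delta\Big(1-\frac{g-\delta}{U-\delta}\Big)\le\delta\Big(1-\frac{4g}{5U}\Big).$$
In particular, the man rises by at most $\delta$. The new gap $g'=U'-u(\beta(\Delta))$ is therefore at least $g-2\delta>0$, and
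$$\delta'=\frac{g'^2}{5U'}\ge\frac{g^2-4g\delta}{5U}=\delta\Big(1-\frac{4g}{5U}\Big)\ge\ell .$$
Extend the reparametrized curve by a constant to obtain $q':[0,\delta']\to Z$. Then $(U',q')$ is a configuration with the required position, and its rank is $\log U-\Delta$. This proves (L1).

For (L2), we have $\Delta\ge\delta/U\ge g^2/(5H^2)$. The $D$-short curve $s\mapsto\pi_{U-s}(q(\min\{s,\delta\}))$, for $s\in[0,g]$, joins the lion to the man. Their distance is thus at most $g$, which tends to $0$ with $\Delta$. ∎

### 3.3. The climbing game

Suppose that both players start at height $1$ and that $T=\log H$. We reduce the game to one in which both rise at full speed.

A *climb* of a player is a $D$-short curve $c:[1,H]\to Z$ that begins at his starting point and satisfies $u(c(U))=U$. Two climbs *meet* at height $U$ if they agree at $U$. A *climbing strategy* maps climbs of the opponent to climbs of the player, with no lookahead in $U$.

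A climb $c$ gives a path $\bar c(t)=c(e^t)$. Conversely, a path $p$ has a *shadow*
$$\hat p(U)=\pi_U\big(p(\log U)\big),$$
which is well defined and is a climb, by (3.1) and (T2). Neither operation looks ahead, and the shadow of $\bar c$ is $c$. A strategy $S$ of either player therefore induces a climbing strategy $\hat S$, which maps $c$ to the shadow of $S(\bar c)$.

**Proposition 3.6.** *In a tower of height $H$, with horizon $\log H$, the following hold.*

1. *If $G$ is a lion strategy and $G(\bar c)$ catches $\bar c$, then $\hat G(c)$ meets $c$.*
2. *If a climbing strategy of the lion meets every climb of the man at a height of at most $\sqrt H$, then the lion has a winning strategy.*
3. *Suppose that for every climbing strategy $F$ of the man, some lion climb $c$ meets $F(c)$ at a height of at most $\sqrt H$. Then the man has no winning strategy.*

*Proof.* Two paths that agree at time $t$ have shadows that agree at height $e^t$. This gives (1).

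For the other two items, suppose that a lion climb $c$ meets the shadow of a man path $m$ at height $U\le\sqrt H$. At time $t_0=\log U$, we have $\bar c(t_0)=\pi_U(m(t_0))$. If $u(m(t_0))=U$, the man is caught. Otherwise, Lemma 3.5 gives a configuration of rank $t_0$ with this position. Since $2t_0\le T$, Lemma 3.2 applies.

For (2), the lion uses his climbing strategy against $\hat m$ until the first meeting. If the man is not yet caught, he continues by Lemma 3.2(1). For (3), given a man strategy $S$, apply the assumption to $\hat S$ and use Lemma 3.2(2). ∎

## 4. An Arena for the Quiz

We first describe the construction informally. Besides the height $u$, a point has a *progress* coordinate $r\le u$, and we call $u-r$ its *lag*. A climber can increase his lag, but he can never reduce it. Two further coordinates record the quiz. A climber with no lag must follow a *lane* that spells out his moves, and straying from the lanes costs lag. At the end of the quiz, the last coordinate separates the space into *sheets*, one for each possible last question. The record is then erased, and the lion moves back along his sheet to find the man.

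### 4.1. Words and lanes

The man's *words* are $A=\{0,1,2\}^{\mathbb N}$, where $2$ means "pass". The lion's words are $B=\{0,1\}^{\mathbb N}$. Each word carries its owner, so we regard $A$ and $B$ as disjoint.

A *question* is a pair $\kappa=(k,b)\in\mathbb N\times\{0,1\}$. We define
$$A_\kappa=\{a\in A: a_k=b\text{ and }a_j=2\text{ for all }j<k\},\qquad B_\kappa=\{x\in B:x_k+x_{k+1}\equiv b \pmod 2\},$$
and $\varepsilon_\kappa=10^{-k-1}/(1+b)$. We use one more index $\bot$, for "no question", with
$$A_\bot=\{222\cdots\},\qquad B_\bot=B,\qquad\varepsilon_\bot=0 .$$
The sets $A_\kappa$, including $A_\bot$, partition $A$. The numbers $\varepsilon_\kappa$ are distinct, are at most $1/100$, and accumulate only at $0$.

Let $h_n=1+2^{-n}$ for $n\ge0$. The man's *turn $k$* is the interval $[h_{2k},h_{2k-1}]$, and the lion's turn $k$ is $[h_{2k-1},h_{2k-2}]$. For a given player, let $\varphi_k$ be $0$ before his turn $k$, be $1$ after it, and increase linearly during it. The *lane* of one of his words $w$ is
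$$\gamma_w(u)=z_0+\sum_{k\ge1}w_k10^{-k}\Big(\varphi_k(u),\ \min\{\varphi_k(u),1-\varphi_k(u)\}\Big)\in[0,1]^2,$$
where $z_0=(0,0)$ for the man and $z_0=(1/2,0)$ for the lion. Only one term varies at a time, and its slope is at most $2\cdot10^{-k}\cdot4^k<1$. Hence lanes are $1$-Lipschitz.

**Lemma 4.1.** *At every height, lanes of different players are more than $1/4$ apart. If $w$ and $w'$ have the same owner and $w_i\ne w'_i$, then $\|\gamma_w(u)-\gamma_{w'}(u)\|\ge10^{-i}/3$ from the end of his turn $i$ onwards.*

*Proof.* The first coordinate is at most $2/9$ on the man's lanes and at least $1/2$ on the lion's lanes. This gives the first claim.

For the second, put $s_n=w_n-w'_n$. Let $j<i$ be the largest index with $\varphi_j(u)<1$. If there is none, put $j=0$, $s_0=0$, and $\varphi_0=0$. Then $\varphi_n(u)=1$ for $n>j$ and $\varphi_n(u)=0$ for $n<j$. The sum $S=\sum_{n>j}s_n10^{-n}$ has its first non-zero term at an index of at most $i$, so
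$$\tfrac79\,10^{-i}\le|S|\le\tfrac29\,10^{-j}.$$
With $\varphi=\varphi_j(u)$, the difference of the two lanes is
$$\big(s_j10^{-j}\varphi+S,\ \ s_j10^{-j}\min\{\varphi,1-\varphi\}\big).$$
If $s_j=0$ or $\varphi\le1/2$, the two coordinates differ by $S$, so one of them has absolute value at least $\frac7{18}10^{-i}$. Otherwise, the first has absolute value at least $(\frac12-\frac29)10^{-j}\ge10^{-i}$. ∎

### 4.2. The tower

For each index $\kappa$, including $\bot$, let
$$Q_\kappa=\big\{(u,r,z)\in[1,64]\times[0,64]\times[0,1]^2:\ \|z-\gamma_w(u)\|\le u-r\text{ for some }w\in A_\kappa\cup B_\kappa\big\}.$$
Write $z\wedge s$ for the vector whose coordinates are $\min\{z_i,s\}$. The map
$$\Psi_\kappa(u,r,z)=\Big(u,\ r,\ z\wedge(4-u)_+,\ \tfrac12\max\big\{u-r,\ \min\{\varepsilon_\kappa,r-2\}\big\}\Big)$$
is $1$-Lipschitz for the maximum norm. The *sheet* of $\kappa$ is $Z_\kappa=\Psi_\kappa(Q_\kappa)$.

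Let $Z\subseteq\mathbb R^5$ be the union of the sheets, and let $D$ be the distance given by the maximum norm. The height of a point is its first coordinate. The starting points are $m_0=(1,1,0,0,0)$ and $l_0=(1,1,\frac12,0,0)$.

We write a point of $Z$ as $(u,r,z,\eta/2)$ and denote its lag by $\lambda=u-r\ge0$. Observe that
$$\eta=\max\{\lambda,\varepsilon_\kappa\}\qquad\text{at every point of }Z_\kappa\text{ with }u\ge3.\tag{4.1}$$
Indeed, if $\lambda\le1/2$ then $r-2>\varepsilon_\kappa$, and otherwise both sides equal $\lambda$.

**Lemma 4.2.** *The space $Z$ is a tower of height $64$, with lifts*
$$\pi_U(u,r,z,\eta/2)=\big(U,\ r,\ z\wedge(4-U)_+,\ \tfrac12\max\{\eta,U-r\}\big).$$

*Proof.* Lanes are $1$-Lipschitz, so $(u,r,z)\in Q_\kappa$ implies $(U,r,z)\in Q_\kappa$ for $u\le U\le64$. Moreover, $\pi_U(\Psi_\kappa(u,r,z))=\Psi_\kappa(U,r,z)$. Thus the lifts stay in $Z$ and satisfy (T1). Each coordinate of the formula is $1$-Lipschitz as a function of $(U,r,z,\eta/2)$, which gives (T2).

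We turn to (T3). The set $Q_\kappa$ is described by $0\le r\le f_\kappa(u,z)$, where
$$f_\kappa(u,z)=u-\min_{w\in A_\kappa\cup B_\kappa}\|z-\gamma_w(u)\|$$
is non-negative and Lipschitz. Replacing $r$ by $\min\{r,f_\kappa(u,z)\}$ maps the whole box onto $Q_\kappa$. Each sheet is therefore a Lipschitz image of a box, and so it is compact in the length metric of $Z$. Every sheet contains $l_0$, so this metric is finite.

It now suffices to show that, for $\kappa=(k,b)$, each point $\Psi_\kappa(u,r,z)$ is joined to $Z_\bot$ by a curve of length at most $3\cdot10^{-k}$. Decrease $r$ to $r'=(r-3\cdot10^{-k})_+$, which stays within $Q_\kappa$. Every lane of $A_\kappa$ is within $3\cdot10^{-k}$ of the lane of $222\cdots$, and $B_\kappa\subseteq B_\bot$. Hence $(u,r',z)\in Q_\bot$. The new lag is at least $\varepsilon_\kappa$, so $\Psi_\kappa(u,r',z)=\Psi_\bot(u,r',z)$. ∎

The arena of Theorem 1.2 is $X=(Z,d)$. By Lemma 3.4, it is compact, geodesic, and homeomorphic to a subset of $\mathbb R^5$.

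### 4.3. Transcripts

We write a climb as $c(u)=(u,r(u),z(u),\eta(u)/2)$. Since $r$ is $1$-Lipschitz, the lag $\lambda(u)=u-r(u)$ is non-decreasing.

A climb need not follow a lane, but we can still read a word from it. Among the climber's words, consider those whose lanes are nearest to $z(u)$ at the end of his turn $i$. Let $\operatorname{tr}_i(c)$ be the smallest $i$-th entry of such a word. This entry depends only on $c$ up to the end of that turn. We call $\operatorname{tr}(c)=(\operatorname{tr}_i(c))_{i\ge1}$ the *transcript* of $c$. The next lemma says that a climber with small lag cannot depart from the first entries of his transcript.

**Lemma 4.3.** *Let $c$ be a climb, $k\in\mathbb N$, and $U\le3$, and suppose that $\lambda(U)<10^{-k-1}$. If $w\in A\cup B$ satisfies $\|z(U)-\gamma_w(U)\|<10^{-k-1}$, then $w$ belongs to the climber. If also $U\ge2$, then $w_i=\operatorname{tr}_i(c)$ for all $i\le k$.*

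*Proof.* Call a word $w'$ a *guide* at $u\in[1,U]$ if $\|z(u)-\gamma_{w'}(u)\|<10^{-k-1}$. Every such $u$ has a guide, because $\lambda(u)\le\lambda(U)$ and the maps $\Psi_\kappa$ leave $z$ unchanged at heights of at most $3$. A guide at $u$ is also a guide at all nearby heights.

The lanes of two guides at $u$ are less than $10^{-k}/5$ apart at $u$. By Lemma 4.1, the two guides have the same owner. They also have the same $i$-th entry, provided that $i\le k$ and that turn $i$ has ended.

The owner of the guides is thus locally constant on $[1,U]$, and at $u=1$ it is the climber. Likewise, their $i$-th entry is constant from the end of turn $i$ up to $U$. At the end of that turn, every nearest word is a guide, so this entry is $\operatorname{tr}_i(c)$. ∎

Next, we show that the man's transcript and lag determine his last coordinate.

**Lemma 4.4.** *Let $c$ be a climb and $U\ge3$.*

1. *If $\lambda(U)<\varepsilon_\kappa$, then $\eta(U)=\varepsilon_\kappa$ if and only if $c(3)\in Z_\kappa$.*
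2. *If $c$ is a climb of the man and $\operatorname{tr}(c)\in A_\kappa$, then $\eta(U)=\max\{\lambda(U),\varepsilon_\kappa\}$.*

*Proof.* For (1), we have $\lambda<\varepsilon_\kappa$ on $[3,U]$. By (4.1), on this interval $\eta(u)=\varepsilon_\kappa$ holds exactly when $c(u)\in Z_\kappa$. Also by (4.1), each value of $\eta$ on $[3,U]$ lies in $[0,\lambda(U)]$ or is one of the numbers $\varepsilon_{\kappa'}$. The point $\varepsilon_\kappa$ is isolated in this set of values. As $\eta$ is continuous, it equals $\varepsilon_\kappa$ everywhere on $[3,U]$ or nowhere.

For (2), suppose first that $\lambda(U)<\varepsilon_\kappa$, so that $\kappa=(k,b)$ is a question. Let $Z_{\kappa'}$ be a sheet that contains $c(3)$. Some $w\in A_{\kappa'}\cup B_{\kappa'}$ satisfies $\|z(3)-\gamma_w(3)\|\le\lambda(3)$. By Lemma 4.3, $w$ lies in $A$ and agrees with $\operatorname{tr}(c)$ in its first $k$ entries. Hence $w\in A_\kappa$, so $\kappa'=\kappa$. Item (1) gives $\eta(U)=\varepsilon_\kappa$.

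Now suppose that $\lambda(U)\ge\varepsilon_\kappa$, and assume that $\eta(U)\neq\lambda(U)$. By (4.1), $\eta(U)=\varepsilon_{\kappa'}>\lambda(U)$ for some question $\kappa'=(k',b')$. By (1), $c(3)\in Z_{\kappa'}$. Lemma 4.3 then shows that a word of $A_{\kappa'}$ agrees with $\operatorname{tr}(c)$ in its first $k'$ entries. Thus $\operatorname{tr}(c)\in A_{\kappa'}$ and $\kappa'=\kappa$, which contradicts $\lambda(U)\ge\varepsilon_\kappa$. ∎

We single out the climbs that play the quiz faithfully. For $a\in A_\kappa$ and $x\in B_\kappa$, define
$$M_a(u)=\Psi_\kappa\big(u,\,u,\,\gamma_a(u)\big),\qquad L_{x,\kappa}(u)=\Psi_\kappa\big(u,\,\min\{u,(8-u)_+\},\,\gamma_x(u)\big).$$
These are climbs of the man and of the lion, respectively. Up to height $2$, their last coordinate is $0$, so $\kappa$ plays no role there.

**Lemma 4.5.** *Let $\kappa$ be a question or $\bot$.*

1. *If $c$ is a climb of the man with $\operatorname{tr}(c)\in A_\kappa$, and $x\in B_\kappa$, then $L_{x,\kappa}$ meets $c$ at a height in $[4,8]$.*
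2. *If $a\in A_\kappa$ and a climb $c$ of the lion meets $M_a$, then $\operatorname{tr}(c)\in B_\kappa$.*

*Proof.* For (1), the lion's progress is $4$ at height $4$ and is $0$ at height $8$. The man's progress satisfies $0\le r(u)\le u$. So the two are equal at some height $U\in[4,8]$. There the lags are equal, both players have $z=0$, and the last coordinates agree by (4.1) and Lemma 4.4(2).

For (2), we may assume that $\kappa=(k,b)$. Let $U$ be a meeting height. Then $c$ has lag $0$ on $[1,U]$. If $U\le3$, Lemma 4.3 would make $a$ a word of the lion, so $U>3$. Thus $\eta(U)=\varepsilon_\kappa$, and Lemma 4.4(1) gives $c(3)\in Z_\kappa$. Hence $z(3)=\gamma_w(3)$ for some $w\in A_\kappa\cup B_\kappa$. Apply Lemma 4.3 with $k+1$ in place of $k$. It shows that $w\in B_\kappa$ and that $w$ agrees with $\operatorname{tr}(c)$ in its first $k+1$ entries. ∎

## 5. Determinacy and Choice

In this section, the arena is $X$ and the horizon is $\log64$. We carry out the two arguments of Example 1.1, starting with the man.

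**Lemma 5.1.** *The man has no winning strategy.*

*Proof.* Let $F$ be a climbing strategy of the man. For $x\in B$, put $a(x)=\operatorname{tr}(F(L_{x,\bot}))$. The transcript is fixed by height $2$, so $a(x)=\operatorname{tr}(F(L_{x,\kappa}))$ whenever $x\in B_\kappa$. The man's turn $j$ ends when the lion's turn $j$ begins, so $a_j(x)$ depends only on $x_{j+1},x_{j+2},\dots$.

By Lemma 4.5(1) and Proposition 3.6(3), it suffices to find $x$ and $\kappa$ with $a(x)\in A_\kappa$ and $x\in B_\kappa$. Let $\mathbf 0$ be the all-zero word. If $a(\mathbf 0)=222\cdots$, take $x=\mathbf 0$ and $\kappa=\bot$.

Otherwise, fix $k$ with $a_k(\mathbf 0)\ne2$. Put $x_j=0$ for $j>k$, and for $j=k,k-1,\dots,1$ in turn, put
$$x_j\equiv x_{j+1}+a_j(x)\pmod2 .$$
The right-hand side involves only entries that are already defined. We have $a_k(x)=a_k(\mathbf 0)\ne2$, so $a(x)\in A_{(j,b)}$ for some $j\le k$ and $b=a_j(x)$. By construction, $x\in B_{(j,b)}$. ∎

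**Lemma 5.2.** *Suppose that a lion strategy $G$ catches the path $\overline{M_a}$ for every $a\in A\setminus A_\bot$. Then $a\mapsto\operatorname{tr}_1(\hat G(M_a))$, restricted to words without passes, is a parity function.*

*Proof.* Put $x(a)=\operatorname{tr}(\hat G(M_a))$. By Proposition 3.6(1) and Lemma 4.5(2), $a\in A_\kappa$ implies $x(a)\in B_\kappa$. Up to the end of the lion's turn $i$, the climb $M_a$ depends only on $a_i,a_{i+1},\dots$. Hence so does $x_i(a)$.

Let $a$ have no passes, and let $k\in\mathbb N$. Replacing $a_1,\dots,a_{k-1}$ by passes produces a word of $A_{(k,a_k)}$, and it changes neither $x_k$ nor $x_{k+1}$. Therefore $x_k(a)+x_{k+1}(a)\equiv a_k$. Summing these relations gives
$$x_1(a)\equiv a_1+\dots+a_k+x_{k+1}(a)\pmod2 .$$
The last term does not depend on $a_k$, so flipping $a_k$ flips $x_1(a)$. ∎

**Lemma 5.3.** *If a parity function $P$ exists, then the lion has a winning strategy.*

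*Proof.* Given a climb $c$ of the man, let $\kappa$ be the index with $\operatorname{tr}(c)\in A_\kappa$, and let $b_j=\operatorname{tr}_j(c)\bmod2$. Put
$$x_j=P(\underbrace{0,\dots,0}_{j-1},b_j,b_{j+1},\dots).$$
Then $x_j+x_{j+1}\equiv b_j$ for all $j$, so $x\in B_\kappa$.

The lion answers $c$ with $L_{x,\kappa}$. This is a climbing strategy, since $x_j$ is known when his turn $j$ begins and $\kappa$ is known at height $2$. By Lemma 4.5(1), he meets $c$ by height $8$. Proposition 3.6(2) completes the proof. ∎

The three lemmas prove Theorem 1.2. We obtain the answer to the question of Bollobás, Leader, and Walters.

**Theorem 5.4.** *Over ZF+DC, determinacy of the bounded-time game in all compact metric spaces implies that a parity function exists. If ZF is consistent, this determinacy statement is therefore not provable in ZF+DC, even for compact geodesic spaces of finite dimension.*

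*Proof.* If the game in $X$ is determined, Theorem 1.2 gives a parity function. By Lemma 2.3, there is no parity function in a model of the theory in Theorem 2.2. ∎

The construction also has a consequence when choice is available. We give the two spaces of paths the uniform metric.

**Theorem 5.5.** *Assume the axiom of choice. Then the lion is the only player with a winning strategy in $X$. None of his winning strategies is universally measurable, and in particular none is Borel.*

*Proof.* Parity functions exist, so the first claim follows from Theorem 1.2. On words without passes, the map $a\mapsto\overline{M_a}$ is continuous. The map $l\mapsto\operatorname{tr}_1(\hat l)$ is Borel. A universally measurable winning strategy would thus make the parity function of Lemma 5.2 measurable, contrary to Lemma 2.3. ∎

## 6. Longer Horizons

The deadline is not the source of the lion's difficulty. To show this, we give the man a refuge at the top of each sheet.

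For a question $\kappa$, all climbs $M_a$ with $a\in A_\kappa$ end at $p_\kappa=(64,64,0,0,\varepsilon_\kappa/2)$. Let $X^+$ be obtained from $X$ by attaching a circle of length $\varepsilon_\kappa$ at each $p_\kappa$, with the length metric. The lengths tend to $0$, so $X^+$ is compact and geodesic.

**Theorem 6.1.** *Let $\log64\le T\le\infty$. In $X^+$ with horizon $T$, the man has no winning strategy, and the lion has one if and only if a parity function exists.*

*Proof.* By (3.1), no player reaches height $64$ before time $\log64$. Until then, the games in $X$ and $X^+$ coincide. Lemmas 5.1 and 5.3 therefore carry over.

Let $G$ be a winning lion strategy in $X^+$. By Lemma 5.2, it suffices to show that $G$ catches each $\overline{M_a}$ by time $\log64$, where $a\in A_\kappa$ and $\kappa\ne\bot$. Suppose that it does not. At that time, the man is on the circle at $p_\kappa$ and the lion is at a different point.

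Consider any position $(l,m)$ with $m$ on this circle and $l\ne m$. Let $m^+$ and $m^-$ be the points of the circle at distance $\rho=\varepsilon_\kappa/8$ from $m$. The only point of $X^+$ within $\rho$ of both is $m$. So one of them is farther than $\rho$ from $l$. The man can announce that he runs there, and he is not caught during these $\rho$ units of time.

Repeat this step against $G$. The no-lookahead rule fixes the lion's location after each step, so we obtain a path that $G$ never catches. This is a contradiction. ∎

## 7. Discussion and Future Work

We showed that the determinacy theorem for lion and man in compact spaces needs more choice than DC. In our arena, the amount that is needed is exactly the existence of a parity function, and it is needed only for the moves that accumulate at the start of the game.

We have not found the exact strength of the theorem for all compact spaces. Bollobás, Leader, and Walters note that a non-principal ultrafilter can replace Zorn's lemma in their proof. It would be interesting to know whether a parity function already suffices.

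Our arena uses the maximum norm, which lets the lion descend without slowing down in other directions. It also has infinitely many sheets. The argument therefore says nothing about compact subsets of Euclidean space with the usual metric, or about finite polyhedra.

Finally, Lemma 3.2 uses very little about lion and man. Local determinacy may be useful in other continuous-time games in which a winning strategy for one player does not by itself exclude one for the other.
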